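\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Closed form of the amplitudes of two-photon annihilation of a fermion
pair in a circularly polarized wave of arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All spin and helicity amplitudes of two-photon annihilation in a monochromatic
circularly polarized wave are calculated in the tree approximation with the
exact Volkov propagator. Such amplitudes are normally left as infinite sums over
the harmonics of the virtual fermion, or as phase integrals. We show that no sum
or integral remains when the pair is collinear with the wave. Each diagram is
then $\pi/\sin\pi\nu$ times a product of two one-photon vertices taken at the
non-integer harmonic numbers $\nu$ and $s-\nu$, where $s$ is the number of quanta
absorbed. One rational term is added at $s=0$. The formula holds for every
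intensity, energy, harmonic and emission angle, apart from its singular points.

For a non-collinear pair the amplitude is a series in the Bessel functions of the
one-photon process, with closed coefficients and an explicit bound on the
remainder. For zero relative momentum we obtain the singlet and triplet
amplitudes, which extend the formulas of Dirac and of Ore and Powell to all
orders in the intensity. The results also show that the reduction of the
opposite-helicity amplitude to a single one-photon amplitude, proposed by Sikach,
is not exact.
\end{abstract}

\newpage

The reaction $sk+q+q'=k_1+k_2$ carries five two-valued labels: two fermion spins,
two photon helicities and the polarization of the wave. A reflection in a plane
containing the wave axis reverses all five. We therefore fix the last label and
arrange the remaining 16 amplitudes in four $2\times2$ matrices. Volkov states
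and one-photon processes are taken from \S\S\,40 and 101 of \cite{BLP}, and
field-free annihilation from \S\S\,88 and 89. We put $m=1$, $e^2=4\pi\alpha$ and
$\hat k=\gamma k$. The wave has momentum $k$, phase $\varphi=kx$ and intensity
parameter $\xi$. For the electron $p$, the positron $p'$ and the photons we write
\[
\eta=kp,\quad \eta'=kp',\quad \eta_j=kk_j,\qquad
q=p+\frac{\xi^2}{2\eta}k,\quad q'=p'+\frac{\xi^2}{2\eta'}k .
\]

Sikach \cite{Sikach} treated the case of opposite photon helicities and gave its
amplitude as a kinematic factor times a one-photon amplitude. With the dressed
propagator, a second-order amplitude in a monochromatic wave contains an infinite
sum of Bessel products with resonant denominators \cite{Oleinik,HartinThesis}.
The need for an analytic value of these sums is stated in Appendix~D of
\cite{HartinThesis}, where a related sum is evaluated. Annihilation has been
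studied near the resonances in \cite{Voroshilo}. For an arbitrary pulse, Bragin
and Di Piazza \cite{BDP} expressed the unpolarized cross section, without the
interference of the two diagrams, as a multiple integral. The light-front
\cite{DT}, worldline \cite{Copinger} and spinor-helicity \cite{Hartin26}
treatments of second-order processes also leave integrals or harmonic sums to be
done. The compact formulas of \cite{KS} require a soft photon.

Our main result is Eq.~(\ref{main}). As far as we know, it is the first
evaluation of these amplitudes in finite form at arbitrary $\xi$ and arbitrary
photon angles. Two known tools are used. One is the two-component light-front form
of the Dirac equation \cite{Kogut}. The other is the Lerche--Newberger sum rule
\cite{LN}, which removes similar sums from the susceptibility of a magnetized
plasma \cite{Qin}. Both are derived below in the form needed.

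We begin with the fermion line. Let $k=\omega(1,0,0,-1)$ and
$h=(1,0,0,1)/2\omega$, so that $kh=1$. A transverse vector is represented by the
complex number $P=P^1+iP^2$, and $P^*$ stands for $P^1-iP^2$. A Lorentz
transformation that preserves $k$ and the field tensor removes the transverse
momentum of the electron. The other transverse momenta are denoted by
\[
P'=|P'|e^{i\theta'},\qquad K_j=|K_j|e^{i\theta_j},\qquad K_1+K_2=P' .
\]
The potential of the wave, multiplied by the charge, is transverse and equals
$a=\xi e^{i\varphi}$. Its quanta carry spin projection $+1$ on the $z$ axis.
An emitted photon of helicity $\lambda_j$ is described by the field
\begin{equation}
{\cal A}_j=e\,\varepsilon_j^*e^{ik_jx},\qquad
\varepsilon_j^*=\varepsilon^*_{j\perp}
+\frac{\boldsymbol\varepsilon^*_{j\perp}\cdot{\bf K}_j}{\eta_j}\,k,\qquad
\boldsymbol\varepsilon^*_{j\perp}=\frac{(1,-i\lambda_j)}{\sqrt2}.
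\label{pol}
\end{equation}

Let $\Pi=i\partial-{\cal A}$, where ${\cal A}=a+{\cal A}_1+{\cal A}_2$, so that
$k{\cal A}=0$. Take any bispinor function $\chi$ with $\hat h\chi=0$. Using
$\hat k\hat h+\hat h\hat k=2$, one finds the identity
\begin{equation}
\begin{gathered}
(\hat\Pi-1)\,\psi[\chi]=\hat k\,(i\partial_\varphi-H)\chi,\qquad
\psi[\chi]=\chi+\hat k\,\frac1{2ik\partial}\,D\chi,\\
H=h{\cal A}+\tilde D\,\frac1{2ik\partial}\,D,\qquad
D=1-\hat\Pi_\perp,\quad \tilde D=1+\hat\Pi_\perp .
\end{gathered}
\label{ident}
\end{equation}
The space $\hat h\chi=0$ is two-dimensional, and the form $\bar\chi\hat k\chi$ is
positive on it. We choose an orthonormal basis in which $\gamma^1=-i\sigma_2$ and
$\gamma^2=i\sigma_1$. Then $i\gamma^1\gamma^2=\gamma_5=\sigma_3$ and
\[
D=\begin{pmatrix}1&-\Pi^*\\ \Pi&1\end{pmatrix},\qquad
\tilde D=\begin{pmatrix}1&\Pi^*\\ -\Pi&1\end{pmatrix}.
\]
Without the photons, $H$ reduces to $H_0=(1+|\Pi|^2)/(2ik\partial)$, which does
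not act on the spin. The Volkov solutions for the electron and the positron
correspond to
\begin{equation}
\chi_i=\sqrt{2\eta}\;b\,e^{-iqx},\qquad
\chi_f=\sqrt{2\eta'}\;b'\,e^{iq'x+iz\sin(\varphi-\theta')},
\label{volkov}
\end{equation}
where $b$ and $b'$ are basis vectors and
\[
z=\frac{\xi|P'|}{\eta'}=\xi\sqrt{-\Big(\frac p\eta-\frac{p'}{\eta'}\Big)^2}
\]
is the Bessel argument of one-photon annihilation.

In all matrices below, the columns refer to the light-front spin projections
$\uparrow,\downarrow$ of the electron, and the rows to the projections
$\downarrow,\uparrow$ of the positron. We call the pair \emph{collinear} with the
wave if $P'=0$. This invariant condition means that $p$, $p'$ and $k$ lie in one
2-plane. It holds for head-on beams with the laser on their axis, and for any
pair with $p=p'$. The spin axes then lie in the plane $(p,p')$, as in the
diagonal spin basis of \cite{Sikach}.

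The amplitudes $T_s$ are defined by
\[
-i\int d^4x\;\bar\psi_f\,\hat{\cal A}_2\,\frac1{i\hat\partial-\hat a-1}\,
\hat{\cal A}_1\psi_i+(1\leftrightarrow2)
=-i(2\pi)^4\sum_s\delta^4(sk+q+q'-k_1-k_2)\,T_s .
\]
Write $H=H_0+H_1+H_2+H_{12}+\dots$, where the subscripts show which photon
fields enter linearly. In Eq.~(\ref{ident}) take $\chi=\chi_i+\chi_1+\chi_2$, with
$(i\partial_\varphi-H_0)\chi_j=H_j\chi_i$. The terms linear in ${\cal A}_j$ show
that the corresponding part of $\psi[\chi]$ is
$\psi_j=(i\hat\partial-\hat a-1)^{-1}\hat{\cal A}_j\psi_i$. The bilinear terms give
\[
\hat{\cal A}_2\psi_1+\hat{\cal A}_1\psi_2
=\hat k\,(H_2\chi_1+H_1\chi_2+H_{12}\chi_i)+(i\hat\partial-\hat a-1)\psi_{12},
\]
where $\psi_{12}$ is the bilinear part of $\psi[\chi]$. After multiplication by
$\bar\psi_f$, the last term is the divergence of a plane wave times a periodic
function, and it does not contribute to $T_s$. The amplitude is therefore the
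matrix element of $H_2\chi_1+H_1\chi_2+H_{12}\chi_i$ with $\chi_f$.

Consider a vertex at which the fermion passes from
$(\eta_{\rm in},\Pi_{\rm in})$ to
$(\eta_{\rm out},\Pi_{\rm out})=(\eta_{\rm in}-\eta_j,\Pi_{\rm in}-K_j)$. Put
\[
Q=\eta_{\rm in}K_j-\eta_j\Pi_{\rm in}=\eta_{\rm out}K_j-\eta_j\Pi_{\rm out}.
\]
Inserting Eq.~(\ref{pol}) into $H$ gives
$H_j=e\,v^{\lambda_j}e^{ik_jx}/(\sqrt2\,\eta_{\rm in}\eta_{\rm out}\eta_j)$, with
\begin{equation}
v^+=\begin{pmatrix}\eta_{\rm in}Q^*&0\\-\eta_j^2&\eta_{\rm out}Q^*\end{pmatrix},
\qquad
v^-=\begin{pmatrix}\eta_{\rm out}Q&\eta_j^2\\0&\eta_{\rm in}Q\end{pmatrix}.
\label{vertex}
\end{equation}
In the diagram where photon 1 adjoins the electron, the light-front momentum of
the line takes the successive values
\[
\eta,\qquad \tau=\eta-\eta_1=\eta_2-\eta',\qquad -\eta' .
\]
The part of $H_{12}$ with this ordering is $e^2C^{\lambda_1\lambda_2}/\tau$ times
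the photon exponentials, where
\[
C^{+-}={\rm diag}(1,0),\qquad C^{-+}={\rm diag}(0,1),\qquad C^{++}=C^{--}=0 .
\]
At the two vertices $Q$ equals, respectively,
\begin{equation}
R_-=\eta K_1+\eta_1\xi e^{i\varphi},\qquad
L_-=\eta_2P'-\eta'K_2+\eta_2\xi e^{i\varphi}.
\label{RL}
\end{equation}
We also put $R_+=R_-^*$, $L_+=L_-^*$ and $R_0=L_0=1$. The coefficients of
$e^{-il\varphi}$ in these functions are denoted by $R_{\alpha,l}$ and
$L_{\beta,l}$. They vanish for $|l|>1$.

We turn to the propagator. On functions $e^{-i(q-k_1)x}X(\varphi)$ with periodic
$X$, the operator $i\partial_\varphi-H_0$ acts as
\begin{equation}
\begin{gathered}
i\partial_\varphi-\nu-\zeta\cos(\varphi-\theta_1),\\
\nu=\frac{qk_1}{\tau}=\frac{\eta^2|K_1|^2+\eta_1^2(1+\xi^2)}{2\tau\eta\eta_1},
\qquad \zeta=\frac{\xi|K_1|}{\tau}.
\end{gathered}
\label{nu}
\end{equation}
Momentum conservation gives $\nu-s=q'k_2/\tau$. We assume throughout that
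$\tau\ne0$ and that $\nu$ is not an integer, for both diagrams. The case $K_j=0$
is understood as a limit.

Multiplication by $e^{i\zeta\sin(\varphi-\theta_1)}$ transforms the operator
(\ref{nu}) into $i\partial_\varphi-\nu$. Hence its inverse on square-integrable
periodic functions exists and has norm $1/d$, where $d$ is the distance from $\nu$
to the nearest integer. In the basis $e^{-in\varphi}$ the inverse has the matrix
$e^{i(n-l)\theta_1}G_{nl}$, where
\begin{equation}
(n-\nu)G_{nl}-\frac\zeta2\,(G_{n-1,l}+G_{n+1,l})=\delta_{nl}.
\label{rec}
\end{equation}
The usual representation of the solution is the sum over intermediate harmonics,
$G_{nl}=\sum_jJ_{n-j}(\zeta)J_{l-j}(\zeta)/(j-\nu)$. Instead of using it, introduce
\[
f_n=J_{n-\nu}(\zeta),\qquad g_n=(-1)^nJ_{\nu-n}(\zeta),\qquad
c=-\frac{\pi}{\sin\pi\nu}.
\]
The products $f_ng_l$ are entire in $\zeta$, so any common branch may be used when
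$\zeta<0$. Both sequences solve the homogeneous form of Eq.~(\ref{rec}). The first
decreases factorially as $n\to+\infty$, and the second as $n\to-\infty$. By the
recurrence, $f_ng_{n+1}-f_{n+1}g_n$ does not depend on $n$. Its value follows from
$J_\nu J_{1-\nu}+J_{-\nu}J_{\nu-1}=2\sin\pi\nu/(\pi\zeta)$ (\cite{Watson}, \S\,3.2):
\begin{equation}
c\,(f_ng_{n+1}-f_{n+1}g_n)=\frac2\zeta .
\label{wr}
\end{equation}
Consequently
\begin{equation}
G_{nl}=c\,f_{\max(n,l)}\,g_{\min(n,l)} .
\label{G}
\end{equation}
Indeed, this expression is square-summable in $n$ and satisfies Eq.~(\ref{rec})
for $n\ne l$. At $n=l$ the left side of Eq.~(\ref{rec}) is
$\frac\zeta2c\,(f_{l-1}g_l-f_lg_{l-1})=1$. Equation (\ref{G}) is the sum rule of
\cite{LN}.

The amplitudes can now be assembled. For $\alpha,\beta\in\{+,0,-\}$ define
\begin{equation}
\Gamma^{(j)}_{\alpha\beta}
=\sum_{n,l}L_{\beta,j-n}\,e^{i(n-l)\theta_1}G_{nl}\,R_{\alpha,l}.
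\label{Gamma}
\end{equation}
This sum has at most four terms. The products $v^{\lambda_2}v^{\lambda_1}$ of the
matrices (\ref{vertex}), with the propagator between them, are
\begin{equation}
\begin{aligned}
N^{++}(\Gamma)&=\begin{pmatrix}\eta\tau\Gamma_{++}&0\\
\eta'\eta_1^2\Gamma_{0+}-\eta\eta_2^2\Gamma_{+0}&-\eta'\tau\Gamma_{++}\end{pmatrix},\\
N^{--}(\Gamma)&=\begin{pmatrix}-\eta'\tau\Gamma_{--}&
\eta\eta_2^2\Gamma_{-0}-\eta'\eta_1^2\Gamma_{0-}\\0&\eta\tau\Gamma_{--}\end{pmatrix},\\
N^{+-}(\Gamma)&=\begin{pmatrix}-\eta\eta'\Gamma_{+-}-\eta_1^2\eta_2^2\Gamma_{00}&
\tau\eta_2^2\Gamma_{+0}\\-\tau\eta_1^2\Gamma_{0-}&\tau^2\Gamma_{+-}\end{pmatrix},\\
N^{-+}(\Gamma)&=\begin{pmatrix}\tau^2\Gamma_{-+}&\tau\eta_1^2\Gamma_{0+}\\
-\tau\eta_2^2\Gamma_{-0}&-\eta\eta'\Gamma_{-+}-\eta_1^2\eta_2^2\Gamma_{00}\end{pmatrix}.
\end{aligned}
\label{N}
\end{equation}
The superscripts are $\lambda_1\lambda_2$. The conjugate positron state
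(\ref{volkov}) supplies the factor
$e^{-iz\sin(\varphi-\theta')}=\sum_rJ_r(z)e^{-ir(\varphi-\theta')}$.
Taking the coefficient of $e^{-is\varphi}$, we obtain for arbitrary momenta
\begin{equation}
T_s=\frac{e^2}{\sqrt{\eta\eta'}}\sum_rJ_r(z)\,e^{ir\theta'}
\left[-\frac{N(\Gamma^{(s-r)})}{\eta_1\eta_2\tau^2}
+\delta_{rs}\frac{2\eta\eta'}{\tau}\,C\right]+(1\leftrightarrow2).
\label{general}
\end{equation}

The convergence of this series is governed by $z$ and not by $\zeta$. The quantity
(\ref{Gamma}) is a Fourier coefficient of $L_\beta$ times the inverse of the
operator (\ref{nu}) applied to $R_\alpha$. Therefore
$|\Gamma^{(j)}_{\alpha\beta}|\le\max|R_\alpha|\max|L_\beta|/d$ for every $j$.
Together with $|J_r(z)|\le(z/2)^{|r|}/|r|!$ this gives
\begin{equation}
\sum_{|r|>r_0}\big|J_r(z)\,\Gamma^{(s-r)}_{\alpha\beta}\big|
\le\frac{2\max|R_\alpha|\max|L_\beta|}{d}\;
\frac{(z/2)^{r_0+1}}{(r_0+1)!}\;e^{z/2}.
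\label{tail}
\end{equation}
Equations (\ref{N}) and (\ref{general}) also show that, for equal helicities, only
two of the four spin states of the pair annihilate. At every $\xi$ and $s$,
\[
(T^{++})_{12}=(T^{--})_{21}=0,
\]
\[
\eta'(T^{++})_{11}+\eta\,(T^{++})_{22}=\eta\,(T^{--})_{11}+\eta'(T^{--})_{22}=0 .
\]

Now let the pair be collinear with the wave. Then $z=0$, and only the term $r=0$
is left in Eq.~(\ref{general}). We take $K_1=-K_2=\kappa$ real, since a rotation
about the axis changes only the phases of the amplitudes. It is convenient to put
$\theta_1=0$ and to let $\zeta=\xi\kappa/\tau$ carry the sign of $\kappa$. The
exchange $(1\leftrightarrow2)$ then means $\eta_1\leftrightarrow\eta_2$,
$\lambda_1\leftrightarrow\lambda_2$, $\kappa\to-\kappa$, with $\tau$, $\nu$ and
$\zeta$ recalculated. The conservation law reads
\begin{equation}
\frac{\kappa^2}{\eta_1\eta_2}=\frac{1+\xi^2}{\eta\eta'}+\frac{2s}{\eta+\eta'} .
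\label{cons}
\end{equation}
For $s\ge0$ define the following functions of argument $\zeta$:
\begin{equation}
\begin{aligned}
A_0&=J_\nu, & A_\pm&=\eta\kappa\,J_\nu-\eta_1\xi\,J_{\nu\mp1},\\
B_0&=J_{s-\nu}, & B_\pm&=\eta'\kappa\,J_{s-\nu}+\eta_2\xi\,J_{s-\nu\mp1}.
\end{aligned}
\label{AB}
\end{equation}
Equivalently, $A_\alpha=\sum_lR_{\alpha,l}\,g_l$ and
$B_\beta=\sum_nL_{\beta,s-n}f_n$. For $s<0$ we interchange $f$ and $g$ in these two
sums. Let $N(AB)$ denote the matrices (\ref{N}) with
$\Gamma_{\alpha\beta}=A_\alpha B_\beta$. Then, for every integer $s$,
\begin{equation}
\boxed{\;T_s=\frac{\pi e^2}{\sqrt{\eta\eta'}\,\eta_1\eta_2}
\left[\frac{N(AB)}{\tau^2\sin\pi\nu}+(1\leftrightarrow2)\right]
+\delta_{s0}\,T_c\;}
\label{main}
\end{equation}
where $T_c$ vanishes for equal helicities and
\begin{equation}
T_c^{+-}=\frac{2e^2}{\sqrt{\eta\eta'}}\,\frac{\eta_1}{\eta_2}\,
{\rm diag}(\eta,-\eta'),\qquad
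T_c^{-+}=\frac{2e^2}{\sqrt{\eta\eta'}}\,\frac{\eta_2}{\eta_1}\,
{\rm diag}(\eta,-\eta').
\label{Tc}
\end{equation}

To prove Eq.~(\ref{main}), write
$\Gamma^{(s)}_{\alpha\beta}=cA_\alpha B_\beta+\Delta_{\alpha\beta}$. The first
term gives the square bracket. The rest of Eq.~(\ref{general}) is
\[
2e^2\sqrt{\eta\eta'}\,\big[U+(1\leftrightarrow2)\big],\qquad
U=-\frac{N(\Delta)}{2\eta\eta'\eta_1\eta_2\tau^2}+\delta_{s0}\frac C\tau .
\]
In Eq.~(\ref{Gamma}) we have $|l|\le1$ and $|n-s|\le1$. If $s\ge2$, every term has
$n\ge l$, and if $s\le-2$, every term has $n\le l$. Equation (\ref{G}) then gives
$\Delta=0$, and so $U=0$.

For $|s|\le1$ the terms with the opposite order of $n$ and $l$ must be corrected.
Equation (\ref{wr}) and the recurrence give
\[
G_{l-1,l}-cf_{l-1}g_l=G_{l,l-1}-cf_{l-1}g_l=-\frac2\zeta,\qquad
G_{-1,1}-cf_{-1}g_1=\frac{4\nu}{\zeta^2}.
\]
For $s=1$ the only such term has $(n,l)=(0,1)$ and occurs in $\Delta_{++}$. For
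$s=-1$ it has $(n,l)=(0,-1)$ and occurs in $\Delta_{--}$. In both cases it equals
$-2\tau\eta_1\eta_2\xi/\kappa$, so that
\[
U^{++}\big|_{s=1}=\frac\xi\kappa\,{\rm diag}\Big(\frac1{\eta'},-\frac1\eta\Big),
\qquad
U^{--}\big|_{s=-1}=\frac\xi\kappa\,{\rm diag}\Big(-\frac1\eta,\frac1{\eta'}\Big).
\]
These matrices are odd in $\kappa$ and do not contain $\eta_1$ or $\eta_2$. They
cancel against the exchange diagram.

For $s=0$ the corrections are
\[
\Delta_{+0}=-\frac{2\tau\eta_1}{\kappa},\quad
\Delta_{0+}=-\frac{2\tau\eta_2}{\kappa},\quad
\Delta_{+-}=-2\tau\eta'\eta_1,\quad
\Delta_{-+}=-2\tau\eta\eta_2,
\]
\[
\Delta_{++}=-2\tau(\eta'\eta_1+\eta\eta_2)
+\frac{4\nu\tau^2\eta_1\eta_2}{\kappa^2}=0,
\]
and all the others vanish. The last equality holds because Eqs.~(\ref{nu}) and
(\ref{cons}) give $2\nu\tau=\kappa^2(\eta\eta_2+\eta'\eta_1)/\eta_1\eta_2$ at $s=0$.
Using $\eta\eta_2-\eta'\eta_1=(\eta+\eta')\tau$, we find $U^{--}=0$ and
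\[
U^{++}=-\frac{\eta+\eta'}{\eta\eta'\kappa}\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
\[
U^{+-}=\begin{pmatrix}1/\eta_2&\eta_2/(\eta\eta'\kappa)\\
0&\tau/(\eta\eta_2)\end{pmatrix},\qquad
U^{-+}=\begin{pmatrix}\tau/(\eta'\eta_1)&\eta_1/(\eta\eta'\kappa)\\
0&-1/\eta_1\end{pmatrix}.
\]
The matrix $U^{++}$ again cancels against its exchange partner. The partner of
$U^{+-}$ is $U^{-+}$ with $\eta_1\leftrightarrow\eta_2$ and $\kappa\to-\kappa$. In
their sum the off-diagonal entries cancel, leaving
$(\eta_1/\eta_2)\,{\rm diag}(1/\eta',-1/\eta)$. This is $T_c^{+-}$ up to the factor
$2e^2\sqrt{\eta\eta'}$, and $T_c^{-+}$ follows by exchanging the photons. This
completes the proof.

The functions (\ref{AB}) are the vertices of one-photon emission and one-photon
annihilation, continued to non-integer harmonic numbers. For example, the sum of
the squared entries of $v^+$ and $v^-$ at the first vertex is, by Eq.~(\ref{nu}),
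\begin{multline*}
(\eta^2+\tau^2)(A_+^2+A_-^2)+2\eta_1^4A_0^2\\
=\eta\tau\eta_1^2\Big[-4J_\nu^2+\xi^2\Big(\frac\eta\tau+\frac\tau\eta\Big)
\big(J_{\nu+1}^2+J_{\nu-1}^2-2J_\nu^2\big)\Big].
\end{multline*}
At integer $\nu$ the bracket is the known spectrum of nonlinear Compton scattering
(\cite{NNR}; \cite{BLP}, \S\,101).

The resonances can be separated from the rest of the amplitude exactly. Take
$s\ge0$ and $\tau>0$, so that $\nu>s$. The definition of the Neumann function gives
$f_n=g_n\cos\pi\nu-(-1)^nY_{\nu-n}\sin\pi\nu$. Let $B^J$ and $B^Y$ be obtained from
$B$ by replacing $f_n$ with $g_n$ and with $(-1)^nY_{\nu-n}$. Then
\begin{equation}
\frac{N(AB)}{\sin\pi\nu}=N(AB^J)\cot\pi\nu-N(AB^Y).
\label{split}
\end{equation}
The first term contains all the Oleinik poles \cite{Oleinik} of the diagram. At
$\nu=n$ the electron absorbs $n$ quanta and emits $k_1$, and it then annihilates
into $k_2$, returning $n-s$ quanta to the wave. The second term is regular at
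these points.

Let us apply Eq.~(\ref{main}) to a pair with $p=p'$. Let $\theta$ be the angle
between photon 1 and the $z$ axis in the centre-of-mass frame of the photons, and
put $w^2=1+\xi^2+s\eta$. Then
\[
\eta_{1,2}=\eta(1\pm\cos\theta),\qquad \tau=-\eta\cos\theta,\qquad
\kappa=w\sin\theta,
\]
\[
\nu=\frac s2-\frac{1+\xi^2+w^2}{2\eta\cos\theta},\qquad
\zeta=-\frac{\xi w}{\eta}\tan\theta .
\]
The exchange of the photons now sends $\tau\to-\tau$ and $\nu\to s-\nu$, and leaves
$\zeta$ unchanged. In the products $A_\alpha B_\beta$ it acts as
$A_0\leftrightarrow B_0$, $A_\pm\leftrightarrow-B_\pm$. By Eq.~(\ref{N}), the
exchange matrix is then $N$ with its diagonal entries interchanged. Its
denominator is $\sin\pi(s-\nu)=-(-1)^s\sin\pi\nu$.

With $v^\delta=\delta\gamma_5u^{-\delta}$ for the positron bispinors, the singlet
amplitude is $(T_{11}-T_{22})/\sqrt2$. The triplet amplitudes with $S_z=+1,0,-1$
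are $T_{21}$, $(T_{11}+T_{22})/\sqrt2$ and $T_{12}$. Thus only the singlet
annihilates at even $s$ and only the triplet at odd $s$, as charge conjugation
requires. Put
\[
F=\frac{\pi e^2}{\eta\,\eta_1\eta_2\tau^2\sin\pi\nu}.
\]
For even $s$ the singlet amplitudes are
\begin{equation}
\begin{aligned}
T^{\pm\pm}&=\pm2\sqrt2\,F\eta\tau A_\pm B_\pm,\\
T^{\pm\mp}&=\mp\sqrt2\,F\big[(\eta^2+\tau^2)A_\pm B_\mp
+\eta_1^2\eta_2^2A_0B_0\big]
+2\sqrt2\,e^2\Big(\frac{\eta_1}{\eta_2}\Big)^{\pm1}\delta_{s0}.
\end{aligned}
\label{singlet}
\end{equation}
For odd $s$ the nonzero triplet amplitudes, with $S_z$ as subscript, are
\begin{equation}
\begin{aligned}
T^{\pm\pm}_{\pm1}&=\pm2F\eta\,\big(\eta_1^2A_0B_\pm-\eta_2^2A_\pm B_0\big),\\
T^{\pm\mp}_{0}&=-\sqrt2\,F\eta_1\eta_2\big(A_\pm B_\mp+\eta_1\eta_2A_0B_0\big),\\
T^{\pm\mp}_{\pm1}&=\mp2F\tau\eta_1^2A_0B_\mp,\qquad
T^{\pm\mp}_{\mp1}=\pm2F\tau\eta_2^2A_\pm B_0 .
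\end{aligned}
\label{triplet}
\end{equation}
For mean densities $n_-$ and $n_+$, the number of events per unit volume and time
in harmonic $s$ is
\[
dW_s=\frac{n_-n_+}{256\pi^2q^0q'^0}\sum_{\lambda_1\lambda_2}|T_s|^2\,d\Omega .
\]
The factor $1/2$ for identical photons is included.

The weak-field limit provides independent checks. For $s\ge0$ and $\xi\to0$, the
leading terms of the Bessel series give
\begin{equation}
\begin{gathered}
\frac{\pi A_0B_0}{\sin\pi\nu}\simeq
\frac{(\zeta/2)^s}{\nu\,(1-\nu)(2-\nu)\cdots(s-\nu)},\\
\frac{A_+}{A_0}\to-\frac{\eta_1^2}{\eta\kappa},\qquad
\frac{A_-}{A_0}\to\eta\kappa,\qquad
\frac{B_+}{B_0}\to-\frac{\eta_2^2}{\eta'\kappa},\qquad
\frac{B_-}{B_0}\to\eta'\kappa .
\end{gathered}
\label{weak}
\end{equation}
At $s=0$, Eq.~(\ref{singlet}) becomes $T^{\pm\pm}=\pm2\sqrt2\,e^2$, and the two
terms of $T^{\pm\mp}$ cancel. Averaging over the four spin states yields Dirac's
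value $v\sigma=\pi\alpha^2$.

At $s=1$ introduce $\omega_1=pk_1=1+\eta_2/2$, $\omega_2=pk_2=1+\eta_1/2$ and
$\omega_3=-\eta$. In units of $e^2\xi/\omega_1\omega_2$, Eq.~(\ref{triplet}) gives
$T^{++}_{+1}=0$, $T^{--}_{-1}=-4w^2$ and
\[
\big(T^{+-}_{+1},\,T^{+-}_0,\,T^{+-}_{-1}\big)
=\Big(\frac{w^2\eta_1^2}{\eta^2},\ \frac{\sqrt2\,\kappa\eta_1}{\eta},\
\frac{\eta_1\eta_2}{\eta^2}\Big).
\]
Since $\kappa^2=w^2\eta_1\eta_2/\eta^2$ and $w^2\eta_1+\eta_2=2\eta\omega_2$, the sum
over the triplet states and the helicities is
\[
\sum|T_1|^2=16e^4\xi^2\left[\Big(\frac{1-\omega_1}{\omega_2\omega_3}\Big)^2
+\Big(\frac{1-\omega_2}{\omega_1\omega_3}\Big)^2
+\Big(\frac{1-\omega_3}{\omega_1\omega_2}\Big)^2\right].
\]
This is the Ore--Powell distribution \cite{OP} with the third photon crossed into
the initial state.

Equations (\ref{triplet}) and (\ref{weak}) also settle the status of the reduction
given in Eq.~(6) of \cite{Sikach}. That expression is of first degree in the
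oscillating potential and is multiplied by the one-photon Volkov phase. As $z\to0$
it therefore retains only the harmonics $s=0,\pm1$. But $T^{+-}_{+1}$ has a nonzero
term of order $\xi^s$ for every positive odd $s$. The amplitude is thus not a
multiple of a single one-photon amplitude. The exact relation to the one-photon
Bessel functions $J_r(z)$ is Eq.~(\ref{general}).

The limits of these results are as follows. They are tree amplitudes in an
infinite circularly polarized wave. At integer $\nu$ the width of the intermediate
state or the length of the pulse must be taken into account, and this is also
necessary before integrating over angles. For a non-collinear pair we have the
series (\ref{general}) and not a finite expression. Equations (\ref{singlet}) and
(\ref{triplet}) describe a free pair, so their use for the induced decay of
orthopositronium requires that the binding can be neglected during the interaction
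with the wave.

The algebra above does not depend on the signs of $\eta'$, $\eta_1$ and $\eta_2$,
provided that $\eta+\eta'\ne0$. By crossing, Eq.~(\ref{main}) therefore also gives,
up to an overall phase, double Compton scattering, the Compton scattering of a
probe photon and two-photon pair creation in the wave, whenever the two fermion
momenta lie in one 2-plane with $k$.

\end{document}
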